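\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\R{\mathbb R}
\newcommand{\g}{\gamma}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Straight lines, projections and Tukia-type theorems]{Straight lines, orthogonal projections\\ and Tukia-type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Tukia-type theorem of Dymarz and Xie for uniform quasisimilarity groups of $(\R^n,d_A)$. The conjugating map is an orthogonal projection of an equivariant map into an inner product space. The proof uses no derivatives, conformal structures or group cohomology. We also shorten the proof of their theorem on model Filiform groups.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A theorem of Tukia \cite{T} states that a uniform quasiconformal group of a sphere of dimension at least two is quasiconformally conjugate to a M\"obius group, provided that its action on distinct triples is cocompact. On $S^2$ this proviso is unnecessary, by work of Sullivan \cite{S}. Dymarz and Xie \cite{DX} found analogues for the boundaries of two families of negatively curved homogeneous spaces, and deduced quasi-isometric rigidity results from them. The purpose of this note is to give simpler proofs of their two theorems.

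The first concerns the model Filiform group $F^n$ with its Carnot metric. A group of homeomorphisms is a \emph{uniform quasiconformal group} if its elements are $K$-quasiconformal for a common $K$.

\begin{theorem}\label{fili}
For $n\ge 3$, every uniform quasiconformal group of $F^n$ is conjugate, by a biLipschitz map of $F^n$, to a group of similarities, and hence to a conformal group.
\end{theorem}

The second is our main concern. Let $A$ be a real $n\times n$ matrix which is diagonalizable over $\mathbb C$ and whose eigenvalues have positive real parts. Let $\bar A$ be the diagonal matrix of these real parts. The parabolic visual metric $d_A$ on $\R^n$ is recalled in Section \ref{lines}. A bijection $\g$ of a metric space is an \emph{$(M,C)$-quasisimilarity} if
$$M^{-1}C\,d(x,y)\le d(\g x,\g y)\le MC\,d(x,y)\quad\text{for all } x,y.$$
A group of such maps is \emph{uniform} if one $M$ serves for all its elements. As in \cite{DX}, locally compact groups are understood to act continuously.

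\begin{theorem}\label{main}
Let $\Gamma$ be an amenable locally compact uniform quasisimilarity group of $(\R^n,d_A)$ whose action on distinct pairs is cocompact. Then there is a biLipschitz bijection $f:(\R^n,d_A)\ra(\R^n,d_{\bar A})$ for which $f\Gamma f^{-1}$ consists of similarities of $(\R^n,d_{\bar A})$.
\end{theorem}

{\bf Remarks.}
\begin{enumerate}
\item The proof in \cite{DX} of Theorem \ref{main} has two stages. The first is the main theorem of Dymarz \cite[Theorem 2]{D}, which conjugates $\Gamma$ into the group of \emph{almost similarities}. It is proved by induction on the number of eigenvalues, with foliated measurable conformal structures and a separate argument for eigenvalues of multiplicity one. The second stage is another induction, which removes the remaining shears by Day's fixed point theorem. We replace both stages. Apart from elementary facts, we use only an invariant mean, the Arzel\`a--Ascoli theorem and Zorn's lemma.
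\item Dymarz, Fisher and Xie \cite{DFX1,DFX2} have carried the two-stage method over to other nilpotent groups. Deng and Ni \cite[Theorem G]{DN} have shown that a uniform quasisimilarity group which is cocompact on distinct pairs has locally compact amenable closure. These two hypotheses can therefore be dropped from Theorem \ref{main}. We do not use these results.
\item For Theorem \ref{fili} we start, as \cite{DX} does, from Xie's description \cite{X} of the individual quasiconformal maps of $F^n$. The solvability argument and Day's theorem are then replaced by taking the midpoint of a supremum and an infimum. Local compactness, which is assumed in \cite{DX}, is not needed.
\end{enumerate}

\subsection{Invariant means and orthogonal projections}
Let $V_1,\dots,V_r$ be the eigenspaces of $\bar A$. We view the $V_j$-component of $\g(x)$, suitably normalized, as a function of $\g$. An invariant mean gives an inner product on such functions. This produces a map $\Phi_j$ from $\R^n$ to an inner product space on which $\Gamma$ already acts by similarities. An extremal argument shows that, after a biLipschitz change of coordinates, $\Phi_j$ sends the cosets of $V_j$ to parallel affine subspaces. Their common direction is $\Gamma$-invariant, and projecting $\Phi_j$ onto it gives the $j$-th component of $f$.

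{\bf Example.} Give $\R^2$ the metric $\max\{|x-x'|,|y-y'|^{1/2}\}$, and suppose that the elements of $\Gamma$ are
$$\g(x,y)=\big(\lambda_\g(x+h_\g(y))+b_\g,\ \lambda_\g^2\,y+c_\g\big),\qquad h_\g(0)=0.$$
Then $\Phi_1(x,y)$ is the function $\g\mapsto x+h_\g(y)$. Horizontal lines are sent to lines parallel to the line of constant functions. The projection onto the constants is $x+h(y)$, where $h(y)$ is the mean of $h_\g(y)$ over $\g$. Thus the shear that \cite{DX} obtains from Day's theorem appears here as a projection.

\subsection{Sources of the ideas}
Averaging an inner product over an amenable group to obtain an equivariant map is a device of Aharoni, Maurey and Mityagin \cite{AMM} and of Gromov; see \cite[Section 4.3]{CTV}. Zooming in and then returning by cocompactness is Tukia's idea \cite{T}. Le Donne \cite{L} combines invariant metrics with tangents in a related setting. Lemma \ref{straight} is a weak substitute for Kirchheim's metric differentiation \cite{K}. Its first step, magnifying a segment of maximal stretch, is familiar from the affine approximation of Lipschitz maps \cite{BJLPS}. The homomorphism $\lambda$ below is a form of the Busemann character of \cite{CCMT}. The midpoint in Section \ref{filiform} is a one-dimensional version of the centers used in \cite{S,T}. The contribution of this note is the measure-free straightening of Lemma \ref{straight} and its combination with orthogonal projection.

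\section{Blow-ups and straight lines}\label{lines}

Let $\alpha_1<\dots<\alpha_r$ be the real parts of the eigenvalues of $A$, and put $a_j=\alpha_j/\alpha_1$. Since $A$ is diagonalizable over $\mathbb C$, there is a splitting $\R^n=V_1\oplus\dots\oplus V_r$, with a Euclidean norm on each $V_j$, such that $e^{tA}V_j=V_j$ and $|e^{tA}v|=e^{t\alpha_j}|v|$ for $v\in V_j$. We write $x_j$ for the $V_j$-component of $x$.

Up to biLipschitz equivalence, $d_A(x,y)$ is $e^{\alpha_1t}$, where $t$ is the height at which $e^{-tA}(x-y)$ has norm one. With the norm $\max_j|x_j|$ this is
$$d(x,y)=\max_j|x_j-y_j|^{1/a_j}.$$
In orthonormal coordinates on the $V_j$, this is exactly the metric $d_{\bar A}$ of \cite[Section 5.1]{DX}. The hypotheses of Theorem \ref{main} are invariant under biLipschitz conjugation, so from now on we work in $X=(\R^n,d)$.

The dilation $\delta_t$ multiplies $V_j$ by $t^{a_j}$, and so multiplies $d$ by $t$. Let $S$ be the group of maps $s(x)=z+\delta_tx$, where $z\in X$ and $t>0$. It acts on tuples $\rho=(\rho_1,\dots,\rho_r)$ of pseudometrics on $X$ by
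$$(s^*\rho)_j(x,y)=t^{-a_j}\rho_j(sx,sy).$$

\begin{lemma}\label{straight}
Suppose that $\rho_j\le C\,d^{\,a_j}$ for all $j$. Then some sequence $s_k^*\rho$, with $s_k\in S$, converges locally uniformly to a tuple $\sigma$ with the following property. For every $j$ and every $v\in V_j$ there is a number $N(v)$ such that
$$\sigma_j(x,x+tv)=N(v)\,t\quad\text{for all } x\in X,\ t\ge0.$$
\end{lemma}

\begin{proof}
By Arzel\`a--Ascoli, the tuples satisfying the given bound form a compact metrizable space under locally uniform convergence. The group $S$ acts on it by homeomorphisms. By Zorn's lemma, the orbit closure of $\rho$ contains a minimal nonempty closed invariant set $\mathcal M$. We show that every element of $\mathcal M$ has the required property.

Fix $j$ and $v\in V_j$, and let $N=\max_{\sigma\in\mathcal M}\sigma_j(0,v)$. For $\sigma\in\mathcal M$ and $t\ge0$, define the \emph{defect}
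$$e(x,t)=Nt-\sigma_j(x,x+tv).$$
It is nonnegative, because $\mathcal M$ is $S$-invariant. The triangle inequality gives
\begin{equation}\label{super}
e(x,t+t')\ge e(x,t)+e(x+tv,t').
\end{equation}
In particular $e(x,t)$ is nondecreasing in $t$.

An element of $\mathcal M$ attaining the maximum has $e(0,t)=0$ for $t\le1$. Apply $\delta_\epsilon^*$ to it and take a subsequential limit as $\epsilon\ra0$. This gives $\sigma\in\mathcal M$ with $e(0,t)=0$ for all $t\ge0$. For this $\sigma$ and any $x$, the triangle inequality yields
$$e(x,t)\le\sigma_j(0,x)+\sigma_j(tv,x+tv)\le2C\,d(0,x)^{a_j}.$$
Hence $e(x,t)$ has a finite limit as $t\ra\infty$, and by \eqref{super}
$$e(x+kv,t)\le e(x,k+t)-e(x,k)\longrightarrow0\qquad(k\ra\infty).$$
So any subsequential limit of the translates of $\sigma$ by $kv$ has identically zero defect. The elements of $\mathcal M$ with identically zero defect therefore form a nonempty set. This set is closed and $S$-invariant, so by minimality it is all of $\mathcal M$.
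\end{proof}

\section{BiLipschitz maps of $(\R^n,d_A)$}\label{bilip}

In this section we prove Theorem \ref{main}. We first record the triangular form of Lipschitz maps of $X$, which is well known; compare \cite[Proposition 4]{D}.

\begin{lemma}\label{tri}
\ \newline
(1) If $u$ maps $X$ to a normed space and $\|u(x)-u(y)\|\le C\,d(x,y)^{a_j}$, then $u(x)$ depends only on $x_j,\dots,x_r$. This applies to $u(x)=f(x)_j$ for any Lipschitz map $f:X\ra X$.\newline
(2) If $f$ is an $L$-biLipschitz bijection of $X$ and $v\in V_j$, then
$$|f(x+v)_j-f(x)_j|\ge L^{-a_j}|v|.$$
(3) Suppose that $f:X\ra X$ is Lipschitz and that there are $B_j\in GL(V_j)$ with $f(x+v)_j=f(x)_j+B_jv$ for all $j$, $x\in X$ and $v\in V_j$. Then $f$ is a biLipschitz bijection.
\end{lemma}

\begin{proof}
(1) Let $v\in V_i$ with $i<j$. Cutting the segment from $x$ to $x+v$ into $k$ equal parts gives $\|u(x+v)-u(x)\|\le Ck\,|v/k|^{a_j/a_i}$, which tends to $0$.

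(2) Put $w=f(x+v)_j-f(x)_j$. By (1), the points $f(x)+w$ and $f(x+v)$ agree in the components $j,\dots,r$. By (1) for $f^{-1}$, we get $f^{-1}(f(x)+w)_j=x_j+v$. Since $f^{-1}$ is $L$-Lipschitz, $|v|\le L^{a_j}|w|$.

(3) Precomposing with a block diagonal linear map, which is biLipschitz, we may assume that each $B_j$ is the identity. Then $f(x)_j=x_j+h_j(x_{j+1},\dots,x_r)$ by (1). Solving successively for $x_r,\dots,x_1$ shows that $f$ is bijective. If $L$ is the Lipschitz constant of $f$, then
$$|x_j-y_j|^{1/a_j}\le d(fx,fy)+L\max_{i>j}|x_i-y_i|^{1/a_i},$$
where the last term is absent for $j=r$. Hence $d(x,y)\le(1+L)^r\,d(fx,fy)$.
\end{proof}

{\bf Proof of Theorem \ref{main}.}

\emph{Step 1. An equivariant map to an inner product space.}
Since $\Gamma$ is amenable, there is a right invariant mean on its bounded continuous real functions. We denote the mean of $\phi$ by $m_\g\,\phi(\g)$, so that $m_\g\,\phi(\g\eta)=m_\g\,\phi(\g)$ for $\eta\in\Gamma$.

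Fix $p,q\in X$ with $d(p,q)=1$ and put $c(\g)=d(\g p,\g q)$. If $M$ is the uniformity constant, then each $\g$ is an $(M^2,c(\g))$-quasisimilarity. So $c(\g\eta)/c(\g)$ lies within a factor $M^2$ of $c(\eta)$, and we may define
$$\log\lambda(\eta)=m_\g\log\frac{c(\g\eta)}{c(\g)}.$$
By right invariance, $\log\lambda:\Gamma\ra\R$ is a homomorphism. It is within $2\log M$ of $\log c$, so it is locally bounded and therefore continuous. Moreover, each $\g$ is a $(K,\lambda(\g))$-quasisimilarity with $K=M^4$.

Let $H_j$ be the space of bounded continuous maps $\Gamma\ra V_j$, with the form $\langle\phi,\psi\rangle=m_\g\langle\phi(\g),\psi(\g)\rangle$, modulo null vectors. The right translations $(R_\eta\phi)(\g)=\phi(\g\eta)$ are orthogonal transformations of $H_j$. Define $\Phi_j:X\ra H_j$ by
$$\Phi_j(x)(\g)=\lambda(\g)^{-a_j}\big(\g(x)_j-\g(0)_j\big).$$
Since $\lambda$ is a homomorphism,
\begin{equation}\label{equiv}
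\Phi_j(\eta x)-\Phi_j(\eta y)=\lambda(\eta)^{a_j}R_\eta\big(\Phi_j(x)-\Phi_j(y)\big).
\end{equation}
Put $\rho_j(x,y)=\|\Phi_j(x)-\Phi_j(y)\|$. The maps $\delta_{1/\lambda(\g)}\circ\g$ are $K$-biLipschitz. This and Lemma \ref{tri} (2) give
\begin{equation}\label{bounds}
\rho_j(x,y)\le K^{a_j}d(x,y)^{a_j},\qquad \rho_j(x,x+v)\ge K^{-a_j}|v|\quad(v\in V_j).
\end{equation}

\emph{Step 2. Straightening.}
Apply Lemma \ref{straight} to $\rho$, obtaining $s_k(x)=z_k+\delta_{t_k}x$ and $\sigma=\lim s_k^*\rho$. The bounds \eqref{bounds} pass to each $s_k^*\rho$, and hence to $\sigma$.

By cocompactness there are $\g_k\in\Gamma$ such that the maps $g_k=\g_ks_k$ send $(p,q)$ into a fixed compact set of distinct pairs. Each $g_k$ is a $(K,\tau_k)$-quasisimilarity, where $\tau_k=\lambda(\g_k)t_k$. So $\tau_k$ is bounded away from $0$ and $\infty$, and $g_k(p)$ is bounded. Apply Arzel\`a--Ascoli to $g_k$ and $g_k^{-1}$. Along a subsequence, $\tau_k\ra\tau>0$ and $g_k$ converges to a biLipschitz bijection $g$ of $X$. By \eqref{equiv} we have $(s_k^*\rho)_j(x,y)=\tau_k^{-a_j}\rho_j(g_kx,g_ky)$. In the limit, with $\Psi_j=\Phi_j\circ g$,
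$$\|\Psi_j(x)-\Psi_j(y)\|=\tau^{a_j}\sigma_j(x,y).$$

Thus for $v\in V_j$ the curve $t\mapsto\Psi_j(x+tv)$ multiplies all distances by a constant. Such a curve in an inner product space is affine. The curves through two points $x$ and $y$ stay a bounded distance apart, by the upper bound in \eqref{bounds}. So they have the same velocity, which we call $T_jv$:
\begin{equation}\label{affine}
\Psi_j(x+tv)=\Psi_j(x)+t\,T_jv\qquad(x\in X,\ v\in V_j,\ t\in\R).
\end{equation}
This identity shows that $T_j:V_j\ra H_j$ is linear. It is injective by the lower bound in \eqref{bounds}.

\emph{Step 3. Projection.}
We claim that $E_j=T_jV_j$ is invariant under every $R_\eta$. Let $\tilde\eta=g^{-1}\eta g$ and $v\in V_j$. By Lemma \ref{tri} (1), the points $\tilde\eta(v)$ and $\tilde\eta(0)$ agree in the components after the $j$-th, and $\Psi_j$ does not depend on the components before the $j$-th. So \eqref{equiv} and \eqref{affine} give
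$$\lambda(\eta)^{a_j}R_\eta T_jv=\Psi_j(\tilde\eta(v))-\Psi_j(\tilde\eta(0))=T_j\big(\tilde\eta(v)_j-\tilde\eta(0)_j\big)\in E_j,$$
as claimed. Since $E_j$ is finite dimensional, there is an orthogonal projection $P_j:H_j\ra E_j$, and by the claim it commutes with every $R_\eta$.

Choose linear isometries $U_j:E_j\ra V_j$ and define $f:X\ra X$ by
$$f(x)_j=U_jP_j\Phi_j(x).$$
This map is Lipschitz by \eqref{bounds}. By \eqref{affine}, Lemma \ref{tri} (3) applies to $f\circ g$ with $B_j=U_jT_j$. Hence $f$ is a biLipschitz bijection. Finally, applying $P_j$ to \eqref{equiv} gives
$$|f(\eta x)_j-f(\eta y)_j|=\lambda(\eta)^{a_j}\,|f(x)_j-f(y)_j|\quad\text{for all } j.$$
Therefore $d(f\eta x,f\eta y)=\lambda(\eta)\,d(fx,fy)$, and $f\eta f^{-1}$ is a similarity. \qed

\medskip
{\bf Remark.} The formula in the Example also gives the auxiliary result \cite[Theorem 3.3]{DX}. There $Y$ is any metric space, $\R^n\times Y$ has the metric $\max\{|x-x'|^\beta,d(y,y')\}$ with $0<\beta\le1$, and an amenable uniform quasisimilarity group acts by
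$$\g(x,y)=\big(B_\g(x+x_\g+h_\g(y)),\ \theta_\g y\big).$$
Here $B_\g$ is a linear similarity, $\theta_\g$ is a similarity of $Y$, and $h_\g(y_0)=0$. Uniformity gives $|h_\g(y)-h_\g(y')|^\beta\le M^2d(y,y')$, and $h(y)=m_\g h_\g(y)$ inherits this bound. Take the mean over $\g$ of the identity
$$h_{\g\eta}(y)=h_\eta(y)+B_\eta^{-1}\big(h_\g(\theta_\eta y)-h_\g(\theta_\eta y_0)\big).$$
The result says that the shear $(x,y)\mapsto(x+h(y),y)$ conjugates $\eta$ to a map $(x,y)\mapsto(B_\eta x+\mathrm{const},\theta_\eta y)$. This map is a similarity because its powers form a uniform group. The computation is just the usual proof of Day's theorem in this case.

\section{The model Filiform groups}\label{filiform}

The Lie algebra of $F^n$ has a basis $e_1,\dots,e_{n+1}$ whose only nontrivial brackets are $[e_1,e_j]=e_{j+1}$ for $2\le j\le n$. The Carnot metric is defined by taking $e_1,e_2$ to be orthonormal. Let $\pi:F^n\ra\R^2$ be the abelianization, with coordinates $(x,y)$ in the basis $e_1,e_2$. The Carnot length of a rectifiable curve is the Euclidean length of its projection, and plane segments have horizontal lifts. So $\pi$ maps each ball onto a disc of the same radius.

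We use the following consequence of Xie's classification \cite[Theorem 1.1 and Section 3]{X}. That classification lists the quasiconformal maps as compositions of left translations, graded automorphisms and explicit maps $F_h$.

\begin{theorem}[Xie]\label{xie}
Let $n\ge3$. Every quasiconformal map $\g$ of $F^n$ is biLipschitz and satisfies $\pi\circ\g=\bar\g\circ\pi$ for a map
$$\bar\g(x,y)=\big(a_\g x+c_\g,\ b_\g(y+h_\g(x))\big),$$
where $a_\g b_\g\ne0$ and $h_\g:\R\ra\R$ is Lipschitz. For every Lipschitz $h:\R\ra\R$ there is a quasiconformal map $F_h$ of $F^n$ with $\bar F_h(x,y)=(x,y+h(x))$.
\end{theorem}

{\bf Proof of Theorem \ref{fili}.}
Let every $\g\in\Gamma$ be $K$-quasiconformal. If the image of a ball under $\g$ lies between two concentric balls, then the image of the corresponding disc under $\bar\g$ lies between concentric discs of the same radii. Hence $\bar\g$ is $K$-quasiconformal too. So for almost every $x$, the singular values of
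$$D\bar\g=\begin{pmatrix}a_\g&0\\ b_\g h_\g'(x)&b_\g\end{pmatrix}$$
have ratio at most $K$. It follows that $|h_\g'|\le K$ almost everywhere and that $|a_\g/b_\g|\le K$. Since $\g\mapsto a_\g/b_\g$ is a homomorphism, $a_\g/b_\g=\pm1$.

For $\eta\in\Gamma$, define an affine bijection $Q_\eta$ of $L^\infty(\R)$ by
$$(Q_\eta w)(x)=h_\eta'(x)+\frac{a_\eta}{b_\eta}\,w(a_\eta x+c_\eta).$$
The chain rule gives $Q_\eta h_\g'=h_{\g\eta}'$, so $Q_\eta$ permutes the bounded set $\{h_\g':\g\in\Gamma\}$. Let $w^+$ and $w^-$ be the supremum and infimum of this set in the order complete lattice $L^\infty(\R)$. Since $Q_\eta$ preserves or reverses the order, it fixes or interchanges $w^+$ and $w^-$. In either case it fixes $w=(w^++w^-)/2$.

Put $h(x)=\int_0^xw$. Integrating $Q_\eta w=w$ gives
$$h(x)=h_\eta(x)+b_\eta^{-1}h(a_\eta x+c_\eta)+\mathrm{const}.$$
Thus the biLipschitz map $F_h\eta F_h^{-1}$ covers $(x,y)\mapsto(a_\eta x+c_\eta,\ b_\eta y+\mathrm{const})$, which is a Euclidean similarity of ratio $|a_\eta|=|b_\eta|$. Consequently $F_h\eta F_h^{-1}$ multiplies the length of every rectifiable curve by $|a_\eta|$, and so it is a similarity of $F^n$. \qed

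\end{document}
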